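\documentclass[10pt,oneside,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tensor}{\otimes}
\newcommand{\veps}{\varepsilon}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coind}{\operatorname{coind}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}

\title{Blocks of Infinite-Dimensional Simple Lie Superalgebras\\ of Finite Depth}
\author{Claude}
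\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Let $\g=\bigoplus_{i\ge-d}\g_i$ be an infinite-dimensional simple $\ZZ$-graded Lie superalgebra over~$\CC$ with finite-dimensional components. The main examples are Lie superalgebras of polynomial vector fields. Their completions give eight of the ten series, and all five exceptions, in Kac's classification of the infinite-dimensional simple linearly compact Lie superalgebras~\cite{Kac}. The irreducible continuous modules have been studied one algebra at a time, beginning with Rudakov~\cite{Rudakov}; see~\cite{KR} for $E(3,6)$ and~\cite{CCK} for $E(5,10)$. These modules have non-split extensions, which raises the problem of finding the blocks.

For vector fields on the line, and for the Neveu--Schwarz superalgebra, the extensions are computed in~\cite{FF,CKW1,CKW2}. For the finite-dimensional superalgebra $W(0,n)$, the blocks were found by Shomron~\cite{Shomron}, and Duan, Shu and Yao~\cite{DSY1} did the same for parabolic categories of the graded finite-dimensional Cartan types. They also studied tilting modules over the Lie algebras of types $W$, $S$ and~$H$ in~\cite{DSY2}. We know of no general result in the infinite-dimensional case, and of no determination of the blocks for an exceptional algebra.

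In this paper we find the blocks for all such~$\g$ at once, under a condition on~$\g_0$ which the standard gradings satisfy. They are as large as weights and parity allow: they are parametrised by cosets of the root lattice (Theorem~\ref{blocks}). For example, the category of $E(5,10)$-modules is a single block. Secondly, we show that every block of graded modules is wild (Theorem~\ref{wild}). The proofs use neither the classification of the algebras nor any knowledge of their irreducible characters.

The method comes from~\cite{Shomron}. There, a Kac module is compared with the much bigger indecomposable module induced from the opposite parabolic subalgebra, and the surplus $W(0,n)/\mathrm{sl}(1,n)$ forces simple modules to be linked. Related comparisons occur in~\cite{HN,DSY1}. In general no subalgebra plays the part of $\mathrm{sl}(1,n)$, but the surplus survives as the virtual $\g_0$-module $\g_{>0}-(\g_{<0})^*$, and its effect can be read off from characters. The new difficulty is that a virtual module permits cancellation. We overcome it with the Skolem--Mahler--Lech theorem, and prove that tensoring with the actual module~$\g_N$ preserves blocks for all large~$N$.

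The two remaining series in Kac's list, $SHO^\sim$ and $SKO^\sim$, are filtered deformations. Our argument needs a grading, and we do not treat them.

\section{Conventions}

All modules are $\ZZ_2$-graded, morphisms are even, and $\Pi$ denotes parity reversal. The word \emph{graded} refers to an additional $\ZZ$-grading. Symmetric algebras $\Sym(Y)$ are taken in the super sense. The dual of a graded space is the sum of the duals of its components, with the degrees negated. We write $\g_-=\g_{<0}$ and $\g_+=\g_{>0}$.

\section{Blocks and representation type}

An Abelian category is the direct sum of some full subcategories if every object is a direct sum of objects taken from them, and there are no nonzero morphisms between different ones. Each summand is then closed under subquotients. A \emph{block} is a nonzero summand which cannot be decomposed further.

A finite-dimensional algebra is \emph{tame} if, for each~$n$, its indecomposable modules of dimension~$n$ lie, up to isomorphism, in finitely many one-parameter families. In that case all modules of dimension~$n$ lie in finitely many families with at most $n$ parameters; cf.~\cite{Pena}. By Drozd's theorem~\cite{Drozd}, an algebra which is not tame is \emph{wild}: it receives an exact functor from the finite-dimensional $\CC\langle x,y\rangle$-modules which preserves indecomposability and sends non-isomorphic modules to non-isomorphic modules.

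We call an Abelian category wild if it has a full subcategory equivalent to the category of finite-dimensional modules over a wild finite-dimensional algebra. Unlike~\cite{Shomron}, we do not ask for a full exact embedding of the $\CC\langle x,y\rangle$-modules.

\section{The algebras}

Throughout, $\g=\bigoplus_{i\ge-d}\g_i$ is an infinite-dimensional graded Lie superalgebra, with $\dim\g_i<\infty$, whose only graded ideals are $0$ and~$\g$. Let $\fa$ be the even part of~$\g_0$, and fix a Cartan subalgebra $\h$ of the Lie algebra~$\fa$. Weights of~$\h$ are understood in the generalised sense. We assume that
\begin{equation}\tag{$*$}
\text{zero is not a weight of $\h$ on the odd part of $\g_0$.}
\end{equation}

This is automatic when $\g_0$ is a Lie algebra. It holds for the principal gradings of the eight series and five exceptional algebras mentioned above, as one sees from the odd roots of the algebras~$\g_0$, which are of linear, orthosymplectic or periplectic type~\cite{Kac,CK}. (For $SKO(2,3;0)$, use its isomorphism with $HO(2,2)$.)

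Let $\cF$ be the category of finite-dimensional graded $\g_0$-modules. The \emph{weight} of a homogeneous generalised eigenvector of~$\h$ will mean the triple in $\h^*\times\ZZ\times\ZZ_2$ formed by its eigenvalue, its degree and its parity. The weights of objects of~$\cF$ form a group~$\Gamma$. The \emph{root lattice} $Q\subseteq\Gamma$ is the subgroup generated by the weights of~$\g$. Let $R=\CC[\Gamma]$, graded by degree. For $Y\in\cF$, let $\ch Y\in R$ be the sum of the $e^\gamma$ over the weights of~$Y$, counted with multiplicity. Put $\chi_k=\ch\g_k^*$.

\begin{lemma}\label{structure}
\begin{enumerate}
\item[(a)] No nonzero element of $\g_{\ge0}$ commutes with $\g_-$.
\item[(b)] No nonzero element of $\g$ commutes with $\g_k$ for all large $k$.
\item[(c)] For $k\ge0$, the $\g_0$-module $\g_k$ embeds in a direct sum of modules $(\g_-^*)^{\tensor r}\tensor\g_-$ with $r\le k+1$. In particular, the weights of $\g_-$ generate $Q$.
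\item[(d)] There are $c_1,\dots,c_r\in\CC[Q]$ such that $\chi_k=\sum_i c_i\chi_{k-i}$ for all large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\g_-\ne0$, since otherwise every $\g_{\ge k}$ would be an ideal. A homogeneous $x\in\g_{\ge0}$ commuting with $\g_-$ generates the ideal $U(\g_{\ge0})x\subseteq\g_{\ge0}$, so $x=0$. This proves~(a). The elements described in~(b) form a graded ideal, which is proper by~(a), and hence zero. For~(c), iterate the map $\g_k\to\bigoplus_{i=1}^d\g_{-i}^*\tensor\g_{k-i}$, which is injective by~(a).

For~(d), note that $\g^*/\g_-\g^*$ is dual to the centraliser of~$\g_-$, so it is finite-dimensional. As the degrees of $\g^*$ are bounded above, $\g^*$ is finitely generated over $U(\g_-)$. The PBW filtration turns it into a finitely generated $Q$-graded module over the symmetric algebra of the even part of~$\g_-$. By the Hilbert--Serre theorem, $\sum_k\chi_k$ is the quotient of an element of $\CC[Q]$ by $\prod(1-e^\gamma)$, where $\gamma$ runs over the even weights of~$\g_-$. Comparing degrees gives the recurrence.
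\end{proof}

\begin{lemma}\label{independence}
The characters of the simple objects of $\cF$ are linearly independent.
\end{lemma}

\begin{proof}
Choose a total order on the additive group~$\h^*$. By~$(*)$, it gives a triangular decomposition $\g_0=\mathfrak n_-\oplus\h\oplus\mathfrak n_+$. By Lie's theorem, the highest weight space of a simple object~$V$ contains a homogeneous eigenvector of~$\h$. So $V$ is the unique simple quotient of a Verma module. It is therefore determined by its highest weight in~$\Gamma$, and the characters are triangular.
\end{proof}

\section{Kac modules}

We consider two categories. Let $\cO$ consist of the finitely generated graded $\g$-modules whose components are finite-dimensional and vanish in large degree. Let $\cP$ consist of the finitely generated $\g$-modules, not necessarily graded, in which every vector generates a finite-dimensional $\g_{\ge0}$-module and is killed by $U(\g_+)_N$ for all large~$N$. Objects of either category are finitely generated over the Noetherian ring $U(\g_-)$, so both categories are Abelian. Forgetting the grading sends $\cO$ to~$\cP$.

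\begin{definition}
For $E\in\cF$, the \emph{Kac module} and the \emph{dual big Kac module} are
\[
K(E)=U(\g)\tensor_{U(\g_{\ge0})}E,\qquad
J(E)=\bigl(U(\g)\tensor_{U(\g_{\le0})}E^*\bigr)^*,
\]
where $\g_+$ acts trivially on $E$, and $\g_-$ acts trivially on $E^*$.
\end{definition}

The module $K(E)$ lies in~$\cO$, and so do the finitely generated graded submodules of $J(E)$. Let $\widehat R$ be the completion of $R$ in which sums may continue infinitely towards negative degree. In this ring,
\begin{equation}\label{characters}
\ch K(E)=\ch\Sym(\g_-)\cdot\ch E,\qquad
\ch J(E)=\ch\Sym(\g_+^*)\cdot\ch E .
\end{equation}
For simple $V$, the module $K(V)$ has a unique simple graded quotient $L(V)$, and every simple object of $\cO$ has this form. Every nonzero object of $\cO$ or $\cP$ has nonzero $\g_+$-invariants, so it receives a nonzero map from some $K(V)$.

\begin{lemma}\label{indecomposable}
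If $E\in\cF$ is indecomposable, so is $K(E)$. If $V$ is simple, every nonzero submodule of $J(V)$ is indecomposable and contains $L(V)$. Both statements remain true when the grading is forgotten.
\end{lemma}

\begin{proof}
Suppose that $K(E)=K'\oplus K''$. Since $K(E)/\g_-K(E)=E$ as a $\g_0$-module, one of the summands, say $K''$, satisfies $K''=\g_-K''$. Then $K''\subseteq\bigcap_n\g_-^nK(E)=0$.

As a $\g_+$-module, $J(V)$ is $U(\g_+)^*\tensor V$, so its $\g_+$-invariants are~$V$. Every nonzero submodule has nonzero invariants, and hence contains~$V$. The submodule generated by~$V$ is therefore simple, and it is a quotient of $K(V)$.
\end{proof}

\section{Linkage}

In this section we fix a decomposition of $\cO$, or of $\cP$, into two summands. The \emph{colour} of a simple object $V\in\cF$ records which summand contains $K(V)$ and which contains $K(\Pi V)$. Thus $\Pi$ permutes the colours. Our aim is to show that the colour depends only on the $Q$-coset containing the weights of~$V$.

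The functor $K$ is exact. So, by Lemma~\ref{indecomposable}, all composition factors of an indecomposable object of $\cF$ have the same colour. Let $M_c\subseteq R$ be the span of the characters of the simple objects of colour~$c$. These subspaces are graded, and their sum is direct by Lemma~\ref{independence}. Define the subalgebra
\[
A=\{\,a\in\CC[Q]\mid aM_c\subseteq M_c\text{ for every colour }c\,\}.
\]

\begin{definition}
An object $Y\in\cF$ is \emph{neutral} if $\ch Y\in A$. Equivalently, its weights lie in~$Q$ and, for every simple~$V$, all composition factors of $V\tensor Y$ have the colour of~$V$.
\end{definition}

For $j\ge1$, let $\psi^j$ be the linear operator on $R$ which sends $e^\gamma$ to $e^{j\gamma}$ if $\gamma$ is even, and to $(-1)^{j-1}e^{j\gamma}$ if $\gamma$ is odd. Then
\begin{equation}\label{newton}
\log\sum_{i\ge0}z^i\ch\Sym^i(Y)=\sum_{j\ge1}\frac{z^j}{j}\,\psi^j(\ch Y).
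\end{equation}

\begin{lemma}\label{closure}
Subquotients, direct sums, tensor products and duals of neutral objects are neutral. If $Y$ is neutral, then $\psi^j(\ch Y)\in A$ for all~$j$.
\end{lemma}

\begin{proof}
The first three assertions are clear. They show that each $\Sym^i(Y)$ is neutral, so the last assertion follows from~\eqref{newton}. For duals, let $V$ be simple, and let $V'$ be a simple submodule of an indecomposable summand of $V\tensor Y^*$. There is a nonzero map $V'\tensor Y\to V$, so $V'$ has the colour of~$V$. Hence so does every composition factor of that summand.
\end{proof}

We now compare the two kinds of Kac module. For $k\ge1$, put
\[
x_k=\ch\g_k^*-\ch\g_{-k},
\]
so that $x_k=\chi_k$ for $k>d$. For the algebra $W(0,n)$ of~\cite{Shomron}, the sum of the $x_k$ would be the character of the dual of $W(0,n)/\mathrm{sl}(1,n)$.

\begin{prop}\label{comparison}
For every $N\ge1$, the algebra $A$ contains
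\[
p_N=\sum_{j\mid N}\frac1j\,\psi^j(x_{N/j}).
\]
\end{prop}

\begin{proof}
Let $M$ be a graded $\g$-module whose components are finite-dimensional and vanish in large degree. For each~$n$, the character of $M$ agrees in degrees $\ge n$ with a finite sum of characters of simple subquotients of the submodule generated by $M_{\ge n}$. This follows by induction on $\dim M_{\ge n}$, as in~\cite{DGK}.

Apply this to $K(V)$ and $J(V)$, where $V$ is simple of colour~$c$, and use Lemma~\ref{indecomposable}. Each of $\ch K(V)$ and $\ch J(V)$ is equal to $\ch L(V)$ plus a convergent sum of terms $\ch L(V')$, with $V'$ of colour~$c$ and of lower degree than~$V$. By triangularity, the three families $\ch K(V)$, $\ch L(V)$ and $\ch J(V)$, with $V$ of colour~$c$, have the same closed span in~$\widehat R$. By~\eqref{characters}, the closure $\widehat M_c$ of $M_c$ is therefore stable under multiplication by
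\[
D=\ch\Sym(\g_+^*)\big/\ch\Sym(\g_-).
\]
Since $D-1$ has only terms of negative degree, $\widehat M_c$ is also stable under $\log D$. As $M_c$ is graded, it is stable under each homogeneous component of $\log D$. By~\eqref{newton}, the component of degree $-N$ is~$p_N$.
\end{proof}

The $p_N$ are not characters of modules, and terms may cancel when they multiply a character. The next lemma lets us test neutrality by means of equations.

\begin{lemma}\label{pairs}
There are finitely many pairs $(\sigma,\tau)$ of $\CC$-algebra homomorphisms from $\CC[Q]$ to algebraically closed fields, with the following properties. The members of each pair have the same target and agree on~$A$. An object $Y\in\cF$ with weights in~$Q$ is neutral if $\sigma(\ch Y)=\tau(\ch Y)$ for all the pairs.
\end{lemma}

\begin{proof}
Let $\veps=e^{(0,0,\bar1)}$. Then $R=R_+\times R_-$, where $R_\pm=R/(\veps\mp1)$. Both factors are domains, because $\h^*\times\ZZ$ is torsion-free. We choose a quotient $\bar R$ of~$R$, and denote images in it by bars.

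If $\Pi$ fixes every colour that occurs, let $\bar R=R_+$. Each $M_c$ is stable under~$\veps$, so the sum of the $\bar M_c$ is still direct.

Otherwise, let $\bar R=R$, and choose $c$ with $M_c\ne0$ and $M_c\cap\veps M_c=0$. Both projections $M_c\to R_\pm$ are injective. If $a\in A$ vanishes in one factor, then $aM_c=0$, so $a$ vanishes in the other factor as well.

In both cases, the sum of the $\bar M_c$ is direct, and the nonzero elements of $\bar A$ are not zero divisors in~$\bar R$. Let $F$ be the field of fractions of~$\bar A$, and let $T$ be the total ring of fractions of the image of $\CC[Q]$. Since $Q$ is finitely generated, $T$ is a product of at most two finitely generated field extensions of~$F$. So $T\tensor_FT$ is Noetherian, and it is reduced because the characteristic is zero. For each of its minimal primes, let $\sigma$ and $\tau$ be the two maps from $\CC[Q]$ to an algebraic closure of the residue field.

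Suppose that all these pairs agree on $\ch Y$, and let $y\in T$ be its image. Then $y\tensor1=1\tensor y$, so $y\in F$. Write $ay=b$, with $a,b\in\bar A$ and $a\ne0$. For $V$ simple of colour~$c$, write $\ch(V\tensor Y)=\sum_{c'}y_{c'}$ with $y_{c'}\in M_{c'}$. Multiplying by~$a$ gives $a\bar y_{c'}=0$ for $c'\ne c$, and hence $\bar y_{c'}=0$. But $y_{c'}$ is the character of an actual module, so this module is zero.
\end{proof}

We shall use the Skolem--Mahler--Lech theorem~\cite{Lech} in the following form. If a sequence in a field of characteristic zero eventually satisfies a linear recurrence, then its set of zeros differs by a finite set from a union of residue classes modulo some integer~$m$. Over an algebraically closed field, such a sequence is eventually an exponential polynomial $\sum_\mu P_\mu(n)\mu^n$ with distinct $\mu\ne0$, and this expression is unique.

\begin{thm}\label{neutral}
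The module $\g_N$ is neutral for all sufficiently large $N$.
\end{thm}

\begin{cor}\label{all_neutral}
Every object of $\cF$ with weights in $Q$ is neutral.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{neutral}]
By Lemma~\ref{closure}, we may work with $\g_N^*$. We first prove the following by induction on $k\ge1$: the module $\g_{k\ell}^*$ is neutral for all sufficiently large primes~$\ell$.

For a prime $\ell>\max(k,d)$, the divisors of $k\ell$ are the numbers $j$ and $j\ell$ with $j\mid k$. Therefore
\[
p_{k\ell}=\chi_{k\ell}+\sum_{j\mid k,\ j>1}\frac1j\,\psi^j(\chi_{(k/j)\ell})+\frac1\ell\,w_\ell,
\qquad\text{where}\quad
w_\ell=\sum_{j\mid k}\frac1j\,\psi^{j\ell}(x_{k/j}).
\]
By induction and Lemma~\ref{closure}, the middle sum lies in $A$ for large~$\ell$. Proposition~\ref{comparison} then gives
\begin{equation}\label{primes}
\ell\,\chi_{k\ell}+w_\ell\in A\qquad\text{for all large primes }\ell .
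\end{equation}

Fix one of the pairs of Lemma~\ref{pairs}. For \emph{every} positive integer~$\ell$, put
\[
\delta_\ell=\sigma(\chi_{k\ell})-\tau(\chi_{k\ell}),\qquad
\omega_\ell=\sigma(w_\ell)-\tau(w_\ell).
\]
By Lemma~\ref{structure}(d), the sequence $\delta_\ell$ is eventually an exponential polynomial. By the definition of~$\psi^{j\ell}$, the sequence $\omega_\ell$ is an exponential polynomial with constant coefficients. By~\eqref{primes}, the sequence $\ell\delta_\ell+\omega_\ell$ vanishes at all large primes. The theorems of Skolem--Mahler--Lech and Dirichlet now give an integer $m$ such that it vanishes for all large $\ell$ prime to~$m$.

Write $\ell=a+ms$, with $a$ fixed and prime to~$m$, and collect the terms containing each exponential~$\mu^s$. Their coefficient has the form $(a+ms)P(s)+C$, where the polynomial $P$ comes from~$\delta$ and the constant $C$ comes from~$\omega$. This coefficient vanishes identically, which forces $P=0$. So $\delta_\ell=0$ for all large $\ell$ prime to~$m$. There are only finitely many pairs, so Lemma~\ref{pairs} completes the induction.

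Finally, for each pair, consider the sequence $\sigma(\chi_N)-\tau(\chi_N)$. It eventually satisfies a linear recurrence. It also has infinitely many zeros in every residue class $k$ modulo any~$m$, namely the numbers $k\ell$ with $\ell$ a large prime congruent to $1$ modulo~$m$. By Skolem--Mahler--Lech, it vanishes for all large~$N$. Now apply Lemma~\ref{pairs} once more.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{all_neutral}]
Let $X=\bigoplus_{k=N}^{N'}\g_k$, where $N$ is so large that $X$ is neutral for every $N'$. By Lemma~\ref{structure}(b), if $N'$ is large enough, then $\g_0$ acts faithfully on~$X$ and every weight of $\g_-$ is a difference of two weights of~$X$. The weights of $X$ then generate~$Q$. By a \emph{word} we mean a tensor product of copies of $X$ and~$X^*$. All words are neutral.

We claim that every simple finite-dimensional graded $\fa$-module $W$ with weights in $Q$ is a composition factor of a word. On simple finite-dimensional modules, $\fa$ acts through its largest reductive quotient $\mathfrak s\oplus\mathfrak z$, where $\mathfrak s$ is semisimple and $\mathfrak z$ is the centre. Let $S$ be the simply connected group of~$\mathfrak s$. Let $H$ be the diagonalisable group whose character group is the image of $Q$ in $\mathfrak z^*\times\ZZ\times\ZZ_2$. The reductive group $S\times H$ acts on~$W$ and on the semisimplification of the $\fa$-module~$X$. Since $\mathfrak s$ acts faithfully on the latter, the kernel of that action is central. As the weights of $X$ generate~$Q$, the kernel acts trivially on~$W$. The claim now follows from the fact that every irreducible representation of a reductive group occurs in a tensor product of copies of a faithful representation and its dual.

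Next, let $\Lambda=\coind_\fa^{\g_0}\CC$. It is a Grassmann algebra on the dual of the odd part of~$\g_0$. Let $B\subseteq X\tensor X^*$ be the module of degree-preserving endomorphisms of~$X$, and let $\pi\in B$ be the parity operator. Evaluation at~$\pi$ is an $\fa$-invariant algebra homomorphism $\Sym(B^*)\to\CC$. It induces a $\g_0$-equivariant algebra homomorphism $\Sym(B^*)\to\Lambda$. For a nonzero odd $y\in\g_0$, we have $[y,\pi]=2y\pi\ne0$. Hence the images of the odd elements of $B^*$ generate~$\Lambda$, and the homomorphism is surjective. By Lemma~\ref{closure}, $\Lambda$ is neutral.

It suffices to prove the corollary for a simple object~$Y$. Choose a simple $\fa$-quotient $W$ of~$Y$, and a word $Z$ in which $W$ occurs. Then $Y$ embeds in $\coind_\fa^{\g_0}W$, which is a subquotient of the neutral module $\coind_\fa^{\g_0}Z\cong\Lambda\tensor Z$.
\end{proof}

\section{Blocks and wildness}

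For $t\in\Gamma/Q$, let $\cO_t$ consist of the objects of $\cO$ whose weights all lie in~$t$. Let $\Gamma'$ and $Q'$ be the images of $\Gamma$ and $Q$ in $\h^*\times\ZZ_2$, and define $\cP_t$ for $t\in\Gamma'/Q'$ in the same way. In any module, the vectors with weights in a given coset span a submodule. So $\cO$ and $\cP$ are the direct sums of these subcategories, each of which contains a Kac module.

\begin{thm}\label{blocks}
The blocks of $\cO$ are the categories $\cO_t$ with $t\in\Gamma/Q$. The blocks of $\cP$ are the categories $\cP_t$ with $t\in\Gamma'/Q'$.
\end{thm}

\begin{proof}
Fix a decomposition of $\cO$ or $\cP$ into two summands. Let $V$ and $V'$ be simple objects of $\cF$ with weights in the same coset of~$Q$. Then $Y=V^*\tensor V'$ is neutral by Corollary~\ref{all_neutral}, and $V'$ is a quotient of $V\tensor Y$. So $K(V)$ and $K(V')$ lie in the same summand. In the case of~$\cP$, shifting the degree of $V$ does not change $K(V)$, so this holds whenever the cosets of~$Q'$ agree.

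Thus all the modules $K(V)$ in $\cO_t$, or in $\cP_t$, lie in one summand. Every nonzero object of that category receives a nonzero map from one of them, so the other summand meets the category in zero.
\end{proof}

\begin{thm}\label{wild}
Every block of $\cO$ is wild.
\end{thm}

\begin{proof}
Shifting degrees permutes the blocks, so we may assume that $\cO_t$ contains $K(V)$ for a simple $V$ of degree~$0$. For $N\ge1$, let $E$ be the quotient of $U(\g_{\ge0})\tensor_{U(\g_0)}V$ by its components of degree greater than~$N$, and put
\[
P=U(\g)\tensor_{U(\g_{\ge0})}E .
\]
This object of $\cO_t$ is generated by~$V$ and is free over $U(\g_-)$. Its component of degree $N$ is $P_N=U(\g_+)_N\tensor V$, and the higher components vanish.

We first show that, for a suitable~$N$, the socle of the $\g_0$-module $P_N$ contains a simple module $V_1$ with a multiplicity $m$ satisfying
\begin{equation}\label{big}
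m^2>4\dim V\dim P_0 .
\end{equation}
Put $u_k=\dim U(\g_+)_k$. By Lemma~\ref{structure}(a), any $d$ consecutive positive integers include a $k$ with $\g_k\ne0$. The PBW theorem then gives $\sum_{k\le dr^2}u_k\ge2^r$ for every~$r$. Let $N$ range over the infinite set on which $u_N=\max_{k\le N}u_k$. Along this set, $u_N$ grows faster than any polynomial. On the other hand,
\[
\dim P_0=\dim V\sum_{k=0}^Nu_k\dim U(\g_-)_{-k}
\]
is at most $u_N$ times a polynomial in~$N$.

Let $b$ be the dimension of the algebra of operators on $P_N$ generated by $\g_0$ and the parity operator. By Lemma~\ref{structure}(c), the $\g_0$-module $P_N$ is a subquotient of a sum of copies of $G^{\tensor3N}\tensor V$, where $G=\CC\oplus\g_-\oplus\g_-^*$. The operators in question commute with the permutations of the factors~$G$. Hence $b\le\dim\bigl(\Sym^{3N}(\End G)\tensor\End V\bigr)$, which is bounded by a polynomial in~$N$. An algebra of dimension $b$ has at most $b$ simple modules, and their injective hulls have dimension at most~$b$. So we can choose $V_1$ with $m\ge u_N/b^2$, and \eqref{big} holds for large~$N$. Fix such an~$N$.

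Let $e_j$ be the projection of $P$ onto~$P_j$. Let $\mathbf U$ be the span of the operators $e_iue_j$ on~$P$, where $u$ lies in the algebra generated by $\g$ and the parity operator. This is an algebra, and a $\mathbf U$-module which is the sum of the images of the~$e_j$ is a graded $\g$-module. Put $e=e_0+\dots+e_N$ and $C=e\mathbf Ue$. The algebra $C$ is finite-dimensional, and the functor $Y\mapsto\mathbf Ue\tensor_CY$ is fully faithful. Since $\mathbf Ue$ embeds in a finite sum of copies of~$P$, this functor takes finite-dimensional $C$-modules into~$\cO_t$. It remains to show that $C$ is not tame.

Let $s$ be even. The $V_1$-isotypic part of the socle of $P_N^{\oplus s}$ is $V_1\tensor\CC^{ms}$. For a subspace $Z\subset\CC^{ms}$ of dimension $ms/2$, the $\g$-submodule of $P^{\oplus s}$ generated by $V_1\tensor Z$ is $U(\g_-)\tensor V_1\tensor Z$. Its component of degree $N$ determines~$Z$. The $C$-modules
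\[
Y_Z=e\Bigl(P^{\oplus s}\big/\bigl(U(\g_-)\tensor V_1\tensor Z\bigr)\Bigr)
\]
form an algebraic family, of constant dimension at most $s\dim eP$, over a Grassmannian of dimension $m^2s^2/4$.

For a fixed module~$Y$, each $Z$ with $Y_Z\cong Y$ is determined by the kernel of a surjection $(eP)^{\oplus s}\to Y$. Since $V$ generates $eP$, and $\dim e_0Y\le s\dim P_0$, these subspaces form a set of dimension at most $s^2\dim V\dim P_0$. If $C$ were tame, we would therefore have
\[
m^2s^2/4\le s\dim eP+s^2\dim V\dim P_0
\]
for all even~$s$. This contradicts~\eqref{big}.
\end{proof}

\section{Examples and Casimir operators}

By Lemma~\ref{structure}(c), the set $\Gamma'/Q'$ can be computed from $\g_0$ and $\g_-$ alone. We list the blocks of $\cP$ for some principal gradings; the components of the algebras are described in~\cite{Kac,CK}.

For $W(m,n)$ with $m,n\ge1$, we have $\g_0=\mathrm{gl}(m,n)$, and $\g_{-1}$ is dual to the standard module. There are two blocks, exchanged by~$\Pi$, for each point of $(\CC/\ZZ)^2$.

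For $E(5,10)$, we have $\g_0=\mathrm{sl}(5)$. Weights modulo the roots of $\g_0$, together with parity, form the group $\ZZ_5\times\ZZ_2$. It is generated by the class of the odd module $\g_{-1}\cong\bigwedge^2\CC^5$, so there is exactly one block.

For $E(3,6)$ and $E(3,8)$, we have $\g_0=\mathrm{sl}(3)\oplus\mathrm{sl}(2)\oplus\CC$, and for $E(1,6)$ we have $\g_0=\mathrm{so}(6)\oplus\CC$. In these cases the centre of $\g_0$ is spanned by the grading element, and $\g_-$ is generated by the irreducible module~$\g_{-1}$. For each eigenvalue of the grading element modulo~$\ZZ$, there are twelve blocks in the first two cases and eight in the third.

For $E(4,4)$, we have $\fa=\mathrm{gl}(4)$. The weights of $\g_{-1}$ are the even weights $-\epsilon_i$ and the odd weights $\epsilon_i-\frac12(\epsilon_1+\dots+\epsilon_4)$. The blocks are parametrised by the quotient of $(\CC/\ZZ)\times\ZZ_2$ by the element $(\frac12,\bar1)$.

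Finally, as in the last section of~\cite{Shomron}, large blocks leave little room for Casimir operators. We allow here any endomorphism of the identity functor of~$\cO$. This includes infinite sums like the Casimir operator of a Kac--Moody algebra.

\begin{cor}
Let $z$ be an endomorphism of the identity functor of $\cO$. For each $t\in\Gamma/Q$, there is a scalar $c_t$ such that $z-c_t$ is nilpotent on every object of $\cO_t$. In particular, $z$ acts by $c_t$ on every simple object of $\cO_t$.
\end{cor}

\begin{proof}
Endomorphism algebras in $\cO$ are finite-dimensional, so each object is the direct sum of the generalised eigenspaces of~$z$. This decomposes the category, and $\cO_t$ is indecomposable by Theorem~\ref{blocks}.
\end{proof}

\end{document}
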